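# Free Products of Decomposition Groups at Infinite Sets of Primes

Claude

*Autonomous unpublished manuscript*

Fix a prime number $p$ and a number field $k$ with maximal $p$-extension $k(p)$. For a subset $T$ of the set $\mathcal P$ of primes of $k$, let $k^T(p)$ be the largest subextension in which all primes of $T$ split completely. For finite $T$ the decomposition groups above $T$ form a free product,

$$(*)\qquad \mathop{\ast}_{\mathfrak P\in T(k^T(p))} G_{\mathfrak P}\ \xrightarrow{\ \sim\ }\ G(k(p)|k^T(p)),$$

see [10] theorem (10.5.8). The profinite version of this arithmetic form of Riemann's existence theorem is due to Fried-Haran-Völklein [2] for the totally real numbers and to Pop [11] for any finite $T$; see also [6].

Infinite sets were studied by Wingberg [12]. In his terminology, $T$ is *stably saturated* if $k^T(p)|k$ has infinite local degree at every $\mathfrak q\notin T$, and *strongly saturated* if $k^T(p)_{\mathfrak q}=k_{\mathfrak q}(p)$ for these primes. His theorem 1 asserts that, for odd $p$, the inert primes of a CM-field $k=k^+(\mu_p)$ together with the primes above $p$ form a strongly saturated set. His theorem 2 asserts $(*)$ for every stably saturated $T\ne\mathcal P$, with the corestricted free product of [3] on the left.

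Both assertions are false. In the CM case $k^T(p)|k$ is abelian (remark 1 below). For every infinite $T$ the corestricted product has uncountably many characters of order $p$, while the Galois group has only countably many (remark 2). We replace the two theorems by necessary and sufficient conditions, valid for all $k$ and $p$.

**Theorem 1:** *Let $k|k_0$ be cyclic of degree $n>1$. Let $T$ consist of the primes of $k$ that are inert or ramified over $k_0$ or divide $p\infty$. Put $m=[k\cap k_0(\mu_p):k_0]$, and let $n_p$ be the $p$-part of $n$. Then $T$ is stably saturated, and it is strongly saturated if and only if $m\,n_p$ is a composite number.*

The next result decides when $(*)$ holds, whichever topology is put on the family of decomposition groups.

**Theorem 2:** *For an arbitrary set $T$ and $N=G(k(p)|k^T(p))$ the following are equivalent.*

(i) *$(*)$ holds for some bundle of decomposition groups over $T(k^T(p))$ in the sense of* [3], *compact or not.*

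(ii) *$(*)$ holds for the usual compact bundle.*

(iii) *The following three conditions hold:*

- (a) *in each finite Galois $p$-extension of $k$, all but finitely many primes of $T$ split completely;*
- (b) *$H^2(k^T(p)_{\mathfrak q},\mathbb Z/p)=0$ for all $\mathfrak q\notin T$;*
- (c) *for each $\mathfrak p\in T$, every character $N\to\mathbb Z/p$ agrees on the decomposition groups above $\mathfrak p$ with a character that vanishes on those above $T\setminus\{\mathfrak p\}$.*

Infinite sets with these properties exist, see (2.4). Stable saturation gives (b), and this condition alone yields the following structure theorem.

**Theorem 3:** *Let $T\neq\mathcal P$ be infinite and stably saturated, let $S\subseteq T$ be finite, and let $k_{\bar T\cup S}$ be the maximal $p$-extension of $k$ unramified at $T\setminus S$. Then*

$$G(k(p)|k^T(p))\ \cong\ \Big(\mathop{\ast}_{\mathfrak P\in (T\setminus S)(k_{\bar T\cup S})} T_{\mathfrak P}\Big)\rtimes\Big(F\ \ast \mathop{\ast}_{\mathfrak P\in S(k^T(p))} G_{\mathfrak P}\Big),$$

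*where the $T_{\mathfrak P}$ are the inertia groups and $F$ is a free pro-$p$-group of countably infinite rank. The second factor maps isomorphically onto $G(k_{\bar T\cup S}|k^T(p))$.*

Thus $G(k(p)|k^T(p))$ is a projective limit of free products. For sets such as the inert primes, however, it need not admit any free decomposition itself.

**Theorem 4:** *Suppose that the rational primes below $T$ have positive upper natural density. Let $L|k$ be an algebraic extension in which $T$ splits completely.*

(i) *The absolute Galois group of $L$ is not a free profinite product of two non-trivial groups.*

(ii) *If $L\subseteq k(p)$ and $\mu_p\subseteq k_{\mathfrak p}$ for all $\mathfrak p\in T$, then $G(k(p)|L)$ is not a free pro-$p$-product of two non-trivial groups.*

By (2.4), the density hypothesis in (ii) cannot be relaxed to a proportion tending to zero, however slowly.

**Corollary:** *Let $p\ge5$ and $k=\mathbb Q(\mu_p)$. Let $T$ consist of the primes above $p$ and above the prime numbers that are primitive roots modulo $p$. Then $T$ is strongly saturated, the maximal unramified $p$-extension of $k^T(p)$ has a free Galois group of infinite rank, and $G(k(p)|k^T(p))$ is freely indecomposable.*

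As in [12], the primes above $p$ belong to $T$ in theorem 1. We do not determine the completions at these primes when they are left out.

# 1 Saturation of sets of inert primes

Archimedean primes are disregarded unless they are real and $p=2$. Such a prime counts as unramified if it splits, and for it "infinite local degree" is to be read as "non-trivial local degree". In the first two sections we write $k^T$ for $k^T(p)$. The set of primes of $K$ above $T$ is $T(K)$, and $\delta$ is the Dirichlet density.

We need the Grunwald-Wang theorem with control of the ramification.

**Lemma 1.1** *Let $K$ be a number field, $\Sigma$ a set of primes with $\delta(\Sigma)=0$, and $S$ a finite set of primes. Let $\chi_v\in H^1(K_v,\mathbb Z/p^r)$ be given for $v\in S$. If $p=2$ and $r>1$, assume that each $\chi_v$ is divisible by $2$. Then some $\chi\in H^1(K,\mathbb Z/p^r)$ has these components and is unramified at $\Sigma\setminus S$.*

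**Proof:** Add to $S$ the missing primes above $p\infty$, with $\chi_v=0$, and put $S'=S\cup(\mathcal P\setminus\Sigma)$. Let $G_{S'}$ be the Galois group of the maximal extension of $K$ unramified outside $S'$. By Poitou-Tate duality, the cokernel of
$$H^1(G_{S'},\mathbb Z/p^r)\longrightarrow\bigoplus_{v\in S}H^1(K_v,\mathbb Z/p^r)$$
is dual to a quotient of the group of classes in $H^1(G_{S'},\mu_{p^r})$ that vanish at $S'\setminus S$. This set has density $1$, so by Čebotarev's theorem such classes lie in $H^1(K(\mu_{p^r})|K,\mu_{p^r})$. The latter group is zero if $p$ is odd or $r=1$, and has order at most $2$ otherwise; see [10] chap. IX, §§1, 2. □

The next lemma uses the way inert primes split in anticyclotomic extensions. This mechanism goes back to Iwasawa [8] and also appears in [4] and in example 2 of [12].

**Lemma 1.2** *Let $h\neq1$ be an automorphism of a number field $K$. Let $\Sigma$ be an $h$-invariant set of primes, all but finitely many of which are fixed by $h$. Let $v\notin\Sigma$ be a finite prime and $\alpha\in 2H^1(K_v,\mathbb Z/p^r)$. Then there is $\psi\in H^1(K,\mathbb Z/p^r)$ which vanishes at every prime of $\Sigma$ and satisfies*
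$$\psi_v=\alpha\ \text{ if } hv\ne v,\qquad \psi_v=\alpha-h\alpha\ \text{ if } hv=v .$$

**Proof:** Almost all primes fixed by $h$ have degree $>1$, so $\delta(\Sigma)=0$. Let $\Sigma_0$ be the finite set of primes in $\Sigma$ that are archimedean or not fixed by $h$. By (1.1) there is a character $\chi$ with $\chi_v=\alpha$ which is unramified at $\Sigma$ and vanishes at $\Sigma_0$ and at the other primes in the $\langle h\rangle$-orbit of $v$. At a finite prime fixed by $h$, the action of $h$ on unramified characters is trivial. Hence $\psi=\chi-h\chi$ has the required properties. □

Let now $k|k_0$ and $T$ be as in theorem 1, and let $T_0$ be the set of primes of $k_0$ below $T$. Put $\Delta=G(k|k_0)$.

**Theorem 1.3** *Let $\mathfrak q\notin T$ lie above the prime $\mathfrak q_0$ of $k_0$, with residue degree $f$, and put $g=n/f>1$. Then $(k^T)_{\mathfrak q}$ contains the unramified $\mathbb Z_p$-extension of $k_{\mathfrak q}$. If*

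$$(E)\qquad g\text{ is a prime number},\qquad p\nmid f,\qquad N\mathfrak q_0\equiv1 \bmod p,$$

*then $(k^T)_{\mathfrak q}|k_{\mathfrak q}$ has finite ramification index, and so $(k^T)_{\mathfrak q}\ne k_{\mathfrak q}(p)$. In all other cases $(k^T)_{\mathfrak q}=k_{\mathfrak q}(p)$.*

**Proof:** *Step 1: the unramified part.* Let $k'$ be an intermediate field of $k|k_0$ having more than one prime above $\mathfrak q_0$, and put $\mathfrak q'=\mathfrak q\cap k'$. Apply (1.2) to a generator of $G(k'|k_0)$, to $\Sigma=T_0(k')$, and to twice an unramified character of order $p^r$ at $\mathfrak q'$. We obtain a cyclic $p$-extension $A|k'$ which is completely split at $T_0(k')$ and unramified of local degree at least $p^{r-1}$ at $\mathfrak q'$.

Taking $k'=k$ and letting $r$ grow proves the first assertion. If $\mu_p\not\subseteq k_{\mathfrak q}$, nothing more has to be shown. We therefore assume $\mu_p\subseteq k_{\mathfrak q}$, so that the inertia group of $k_{\mathfrak q}(p)|k_{\mathfrak q}$ is $\mathbb Z_p(1)$.

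*Step 2: the case where $(E)$ fails.* It suffices to show that the ramification index at $\mathfrak q$ is infinite. If $g$ is composite, choose $k'$ such that $[k':k_0]$ is a prime divisor of $g$. Otherwise let $k'$ be the decomposition field of $\mathfrak q$. In the second case $p\mid f$ or $N\mathfrak q_0\not\equiv1 \bmod p$, and either condition forces $f>1$. So $k'\neq k$ in both cases.

Take $A|k'$ as in step 1 and put $K=Ak\subseteq k^T$. A prime of $k_0$ that is inert in $k$ gives primes of $A$ that are inert in $K$, with local degree $[k:k']$. Thus $K|A$ is cyclic of degree $[k:k']$, and a generator $h$ of its group fixes almost all primes of $T(K)$.

Let $v|\mathfrak q$ be a prime of $K$. Given $s$, choose $r\geq2$ so large that $\mu_{p^s}\subseteq K_v$. Let $\alpha$ be twice a totally ramified character of order $p^s$ of $K_v$, and let $\psi$ be the character given by (1.2) for $h$ and $\Sigma=T(K)$. We claim that $\psi_v$ and $\alpha$ have the same order on inertia. This is clear if $hv\ne v$. There are three cases.

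- If $g$ is composite, then $[K_v:A_v]\le f<[K:A]$, so $hv\neq v$.
- If $g$ is prime and $p\mid f$, then $A_v$ and $k_{\mathfrak q}$ both contain the unramified extension of degree $p$ of $k'_{\mathfrak q'}$. So $[K_v:A_v]<f=[K:A]$, and again $hv\ne v$.
- In the remaining case $\mu_p\not\subseteq k'_{\mathfrak q'}$, hence $\mu_p\not\subseteq A_v$. If $hv=v$, then $h$ acts non-trivially on $\mu_p$. Therefore $1-h$ is invertible on $\mathrm{Hom}(\mathbb Z_p(1),\mathbb Z/p^s)$.

This proves the claim. The extension of $K$ defined by $\psi$ lies in $k^T$ and has ramification index at least $p^{s-1}$ at $v$. Since $s$ is arbitrary, step 2 is complete.

*Step 3: the case where $(E)$ holds.* We use the following theorem. Let $g$ be a prime number and $B$ a finite $p$-group with $d$ generators. Suppose that $B$ has an automorphism $\theta$ with
$$\theta^g=1,\qquad b\,\theta(b)\cdots\theta^{g-1}(b)=1\quad\text{for all }b\in B. \tag{1}$$
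Then the nilpotency class of $B$ is bounded in terms of $d$ and $g$. For $g\ne p$ the automorphism is fixed-point-free and the theorem is due to Higman [7]. For $g=p$ it is due to Khukhro [9]. Results of this type were applied to Galois groups by Boston [1].

The extension $k^T|k_0$ is Galois. Let $L\supseteq k$ be a finite Galois subextension, and put $\tilde\Gamma=G(L|k_0)$ and $\Gamma=G(L|k)$. An element of $\tilde\Gamma$ whose image generates $\Delta$ is a Frobenius element at a prime that is inert in $k|k_0$. This prime splits completely in $L|k$, so
$$x^n=1\quad\text{for every }x\in\tilde\Gamma\text{ whose image generates }\Delta. \tag{2}$$

A decomposition group above $\mathfrak q$ in $\tilde\Gamma$ is generated by a Frobenius element $\varphi$ and a generator $\tau\in\Gamma$ of inertia, with $\varphi\tau\varphi^{-1}=\tau^{N\mathfrak q_0}$. Write $\varphi=\varphi_p\varphi'$ as the product of its $p$-part and its prime-to-$p$ part. As $p\nmid f$, we have $\varphi_p\in\Gamma$, and $C=\langle\varphi'\rangle$ has order $f$. As $N\mathfrak q_0\equiv1\bmod p$, the group $C$ centralizes $\tau$. Hence the decomposition group $\langle\varphi_p,\tau\rangle$ in $\Gamma$ lies in the centralizer $B$ of $C$ in $\Gamma$.

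The subgroup $\Gamma C$ is normal in $\tilde\Gamma$, and the complements of $\Gamma$ in it are conjugate by the Schur-Zassenhaus theorem. So the normalizer $Z$ of $C$ maps onto $\Delta$, and $Z\cap\Gamma C=B\times C$. Choose $x\in Z$ mapping to a generator of $\Delta$. For $b\in B$ the element $(bx)^g$ lies in $B\times C$ and has order dividing $f$ by (2). It therefore lies in $C$. In particular,
$$x^g\in C,\qquad (bx)^gx^{-g}\in B\cap C=1 .$$
Thus conjugation by $x$ satisfies (1).

Apply the quoted theorem to the subgroup generated by the at most $2g$ conjugates of $\varphi_p$ and $\tau$ under $\langle x\rangle$. It shows that the class of $\langle\varphi_p,\tau\rangle$ is at most some $c$ independent of $L$. Taking $c$ successive commutators of $\tau$ with $\varphi^f$ gives $\tau^{(N\mathfrak q-1)^c}=1$. So the ramification index is bounded. □

**Proof of theorem 1:** By (1.3), $T$ is stably saturated, and it is strongly saturated exactly when no prime outside $T$ satisfies $(E)$. Fix a prime number $g\mid n$. By Čebotarev's theorem, a prime $\mathfrak q_0\notin T_0$ with $N\mathfrak q_0\equiv1\bmod p$ and with decomposition group of index $g$ exists if and only if this subgroup of $\Delta$ fixes $k\cap k_0(\mu_p)$. That is the condition $m\mid g$. Moreover, $p\nmid n/g$ means $n_p\mid g$.

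Since $m$ and $n_p$ are coprime, $(E)$ occurs if and only if $m\,n_p$ divides a prime factor of $n$. As $m\,n_p\mid n$ and $n>1$, this says that $m\,n_p$ is $1$ or a prime number. □

**Remark 1:** The set in theorem 1 of [12] is the case $n=m=2$ with $p$ odd, so it is not strongly saturated. This follows from (2) alone. All elements of $\tilde\Gamma\setminus\Gamma$ are involutions, so they act on $\Gamma$ by inversion and $\Gamma$ is abelian. But $k_{\mathfrak q}(p)|k_{\mathfrak q}$ is not abelian.

The spectral sequence argument in [12] (2.4) needs vanishing results for the group denoted there by $G(K^{S_p}_{S_0\cup S_p}|k)$. These are not available once $K|k$ ramifies outside $S_0\cup S_p$.

# 2 The Galois group of $k(p)$ over $k^T(p)$

From now on cohomology has coefficients in $\mathbb Z/p$. Put $M=k^T$ and $N=G(k(p)|M)$, and let $K$ run through the finite Galois subextensions of $M|k$. For $S\subseteq T$ put $N_S=G(k_{\bar T\cup S}|M)$, so that $N_T=N$.

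The profinite space $T(M)$ consists of the primes of $M$ above $T$ and a point $*$ at infinity. The primes above a fixed $\mathfrak p\in T$ form an open and closed subset. For each $y\ne *$ choose the decomposition group $G_y\subseteq N$ of a prime above $y$, and put $G_*=1$. A *bundle of decomposition groups* is the disjoint union $\mathcal G$ of the $G_y$, with any topology that makes it a bundle over $T(M)$ in the sense of [3] (1.1).

We say that $(*)$ holds for $\mathcal G$ if the natural map $\omega:\mathcal G\to N$ is continuous and is universal among the continuous fibrewise homomorphisms from $\mathcal G$ to pro-$p$-groups. In that case a partition of $T(M)$ into two open sets decomposes $N$ as a free product, by [3] (1.4).

The usual compact bundle is obtained as follows. For $\mathfrak p\in T$ fix one decomposition group $G_{\mathfrak p}$ and conjugate it by the values of a continuous section of $G(k(p)|k)\to G(M|k)$. Let $P_{\mathfrak p}$ be the free pro-$p$-product of this constant bundle. It comes with a homomorphism $P_{\mathfrak p}\to N$. For $S\subseteq T$ let $P_S$ be the projective limit of the free products of finitely many $P_{\mathfrak p}$, $\mathfrak p\in S$. By [10] chap. IV,
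$$H^i(P_S)=\bigoplus_{\mathfrak p\in S}H^i(P_{\mathfrak p})=\varinjlim_K\bigoplus_{v\in S(K)}H^i(K_v),\qquad i=1,2 .$$
Assertion (ii) of theorem 2 means that the maps $P_{\mathfrak p}\to N$ extend to an isomorphism $P_T\to N$.

We use two standard facts. First, a homomorphism of pro-$p$-groups is an isomorphism if and only if it is bijective on $H^1$ and injective on $H^2$, see [10] (1.6.15). Second, by local duality, condition (b) fails exactly when
$$M_v=K_v\quad\text{and}\quad \alpha_v\cup\beta_v\ne0\ \text{ for some }\alpha_v,\beta_v\in H^1(K_v) \tag{3}$$
for some $K$ and some $v\notin T(K)$. In particular, stable saturation implies (b), and the two conditions are equivalent if $\mu_p\subseteq k$.

For stably saturated $T$, the cases $S=\varnothing$ and $S=T$ of the next proposition are in [12] (2.2).

**Proposition 2.1** *Let $\delta(T)=0$ and $S\subseteq T$. The localization map $H^2(N_S)\to H^2(P_S)$ is injective if and only if* (b) *holds.*

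**Proof:** Assume (b), and represent an element of the kernel by a class $\xi\in H^2(G')$, where $G'=G(k_{\bar T\cup S}|K)$. Its local components vanish above $S$ by assumption. They vanish above $T\setminus S$ because these primes are unramified. Only finitely many other components are non-zero, and by (b) they vanish after $K$ is enlarged.

Let $E\to G'$ be the central extension by $\mathbb Z/p$ with class $\xi$. By the Hasse principle for $H^2(K)$, the projection of the absolute Galois group $G_K$ onto $G'$ lifts to a homomorphism $\rho:G_K\to E$.

At each $v$ above $T\setminus S$, the lift $\rho$ differs from an unramified local lift by a character $\chi_v$. Only finitely many $\chi_v$ are ramified, since $\mathbb Z/p$ injects into a finite quotient of $E$. By (1.1) there is a global character $\chi$ which has these finitely many components and is unramified at the rest of $T(K)$. Then $\rho\chi^{-1}$ factors through $G'$ and splits $E$. So $\xi=0$.

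Conversely, suppose that (3) occurs. By (1.1) we can extend $\alpha_v,\beta_v$ to characters $\alpha,\beta\in H^1(K)$ that are unramified at $T(K)$. The class $\alpha\cup\beta\in H^2(N_S)$ is non-zero at $v$ and vanishes at all primes above $T$. □

**Theorem 2.2** *Let $\delta(T)=0$ and let $S\subseteq T$ be finite. Then* (b) *holds if and only if there are a free pro-$p$-group $F$ and a homomorphism $F\to N$ such that the composite*
$$F*P_S\longrightarrow N\longrightarrow N_S$$
*is an isomorphism. If $T$ is infinite, $F$ has countably infinite rank.*

**Proof:** By (1.1), the map $H^1(N_S)\to H^1(P_S)$ is surjective. So the Frattini quotient of $P_S$ embeds into that of $N_S$. Choose a closed complement, and a free pro-$p$-group $F$ having this complement as its Frattini quotient. Lift the resulting map to a homomorphism $F\to N$. Then $F*P_S\to N_S$ is bijective on $H^1$. For any free $F$, the induced map on $H^2$ is the map of (2.1). This proves the equivalence.

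The group $H^1(F)$ is isomorphic to the kernel of $H^1(N_S)\to H^1(P_S)$, so it is countable. By (1.1), elements of this kernel can have prescribed unramified components at any finite subset of $T\setminus S$. Hence the kernel is infinite if $T$ is. □

**Proof of theorem 3:** Here $M|k$ is infinite, so $\delta(T)=0$. By (2.2), the surjection $N\to N_S\cong F*P_S$ splits. Since $\bar T\cup S=\mathcal P\setminus(T\setminus S)$ has density $1$, its kernel is the free product of the inertia groups by [10] (10.5.8). □

**Proposition 2.3** *If $(*)$ holds for some bundle $\mathcal G$ of decomposition groups, then $T$ satisfies* (a), (b) *and* (c).

**Proof:** Let $\rho$ be a continuous homomorphism from $N$ to a finite $p$-group, and let $T'\subseteq T$ be arbitrary. Define a map on $\mathcal G$ to be $\rho\omega$ on the fibres above $T'$ and trivial on all other fibres. It is continuous on the open part of $\mathcal G$ above each $\mathfrak p\in T$. It is also continuous at the single point above $*$, because it is trivial on the open neighbourhood $\omega^{-1}(\ker\rho)$. Hence it comes from a homomorphism $\rho_{T'}$ on $N$. Taking $T'=\{\mathfrak p\}$ proves (c).

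Suppose that infinitely many primes of $T$ fail to split completely in a finite Galois $p$-extension $L|k$. For the restriction map $\rho:N\to G(L|k)$ we then obtain uncountably many distinct homomorphisms $\rho_{T'}$. This is impossible, since $N$ has only countably many open subgroups. So (a) holds.

Finally, suppose that (3) occurs. Extend $\alpha_v$ to $\alpha\in H^1(K)$. By (a) there is a finite set $S\subseteq T$ such that $\alpha$ vanishes above $T\setminus S$. Extend $\beta_v$ to a character $\beta\in H^1(K)$ that vanishes above $S$. We have $N=N_1*N_2$, where $N_1$ is generated by the fibres above $S$ and $N_2$ by the others. The class $\alpha\cup\beta$ restricts to zero on both factors, so it is zero in $H^2(N)$. This contradicts (3). □

**Proof of theorem 2:** Clearly (ii) implies (i), and (i) implies (iii) by (2.3).

Assume (iii). By (a), every open normal subgroup of $G(k(p)|k)$ contains the image of $P_{\mathfrak p}$ for almost all $\mathfrak p\in T$. So the homomorphism $P_T\to N$ exists, and $\delta(T)=0$. The induced map on $H^1$ is injective by the maximality of $M$. Each map $H^1(N)\to H^1(P_{\mathfrak p})$ is surjective by (1.1), and so (c) shows that $H^1(N)\to H^1(P_T)$ is surjective. The map on $H^2$ is injective by (b) and (2.1). □

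Examples arise from primes whose Frobenius elements tend to $1$ fast enough, a device also used in [5].

**Proposition 2.4** *Let $\varepsilon(x)\to0$ as $x\to\infty$. There is an infinite strongly saturated set $T$ satisfying* (a), (b) *and* (c), *with $\mu_p\subseteq k_{\mathfrak p}$ for all $\mathfrak p\in T$, such that for arbitrarily large $x$ at least $\varepsilon(x)\,x/\log x$ rational primes $\ell\le x$ lie below $T$.*

**Proof:** Enumerate the triples $(K_i,v_i,\alpha_i)$, $i\ge1$, where $K_i|k$ is a finite Galois $p$-extension, $v_i$ is a prime of $K_i$, and $\alpha_i\in H^1((K_i)_{v_i})$. Start with $T_0=\varnothing$ and $L_0=k$.

Given the finite set $T_{i-1}$ and the field $L_{i-1}$, use (1.1) to choose $\chi_i\in H^1(K_i)$ with component $\alpha_i$ at $v_i$ and component $0$ at all other primes above $T_{i-1}$. Let $L_i|k$ be a finite Galois $p$-extension containing $L_{i-1}$ and the extension of $K_i$ defined by $\chi_i$.

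The rational primes that split completely in $L_i(\mu_p)$ have positive density. Choose $x_i$ so large that at least $\max(i,\varepsilon(x_i)x_i/\log x_i)$ of them are $\le x_i$. Form $T_i$ by adding to $T_{i-1}$ the primes of $k$ above those that are $\le x_i$.

Let $T=\bigcup T_i$. All primes of $T\setminus T_{i-1}$ split completely in $L_i$. This gives (a), and it shows that $\chi_i$ vanishes at every prime of $T(K_i)$ other than $v_i$.

Now consider the triples with $K_i\subseteq M$. Those with $v_i\in T(K_i)$ give (c). If $v_i\notin T(K_i)$, the extension defined by $\chi_i$ lies in $M$, so $\alpha_i$ vanishes over $M$. Hence $H^1(M_{\mathfrak q})=0$ for all $\mathfrak q\notin T$. Thus $T$ is strongly saturated, and (b) follows. □

**Remark 2:** The corestricted bundle does not satisfy $(*)$ for any infinite $T$, not even for the sets of (2.4). By [3] (2.1), a map on this bundle is continuous as soon as it is continuous on each fibre and on the subbundle of inertia groups. So we may choose an unramified character $G_{\mathfrak p}\to\mathbb Z/p$ independently for each $\mathfrak p\in T$, and each choice defines a character of the corestricted product. There are uncountably many choices, but $H^1(N)$ is countable.

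The error in [12] is in proposition (2.5), where the injectivity of a map on a restricted product is carried over to its compactification.

# 3 Freely indecomposable Galois groups

Let $\mathfrak c$ be the class of finite $p$-groups or the class of all finite groups. In the second case we take $p=2$.

For a free pro-$\mathfrak c$-product $\Pi=\Pi_1*\Pi_2$ consider the profinite $\Pi$-space
$$V=\Pi/\Pi_1\sqcup\Pi/\Pi_2 .$$
A subgroup is conjugate into a factor if and only if it fixes a point of $V$. We write $O_a$ for the stabilizer of $a\in V$ in a subgroup $O$.

By the Kurosh subgroup theorem, [10] (4.2.1), an open subgroup $O$ is the free product of a free group $F_O$ and of the groups $O_a$, for suitable representatives $a$ of the finitely many $O$-orbits. Hence, for any choice of representatives,
$$O^{ab}=F_O^{ab}\oplus\bigoplus_{a\in O\backslash V}O_a^{ab},\qquad H^2(O)=\bigoplus_{a\in O\backslash V}H^2(O_a). \tag{4}$$

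The first lemma follows the pattern of Neukirch's characterization of decomposition groups, see [10] chap. XII, §1.

**Lemma 3.1** *Let $D$ be a closed subgroup of $\Pi$ isomorphic to the maximal pro-$\mathfrak c$ Galois group of a non-archimedean local field of characteristic $0$ containing $\mu_p$. Then $D$ fixes a point of $V$.*

**Proof:** By local class field theory, a closed subgroup $E\subseteq D$ has $H^2(E)\cong\mathbb Z/p$ if $p^\infty\nmid[D:E]$, and $H^2(E)=0$ otherwise.

Extend a non-zero class of $H^2(D)$ to a class $\xi$ on an open subgroup of $\Pi$. For each smaller open subgroup $O\supseteq D$, the set $\{a\in V:\xi|_{O_a}\ne0\}$ is a union of $O$-orbits, hence closed. It is non-empty by (4), and it shrinks with $O$. A point $a$ in the intersection of these sets has $H^2(D_a)\neq0$.

Let $D'$ be an open normal subgroup of $D$. Then $H^2(D'_b)\ne0$ for all $b\in Da$. Suppose that $b,b'\in Da$ lie in different $D'$-orbits. They then lie in different $O$-orbits for all sufficiently small open $O\supseteq D'$. Passing to the limit in (4) gives a surjection
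$$H^2(D')\longrightarrow H^2(D'_b)\oplus H^2(D'_{b'}),$$
which is impossible. So $Da=D'a$ for every $D'$, and therefore $Da=\{a\}$. □

Let $\kappa:G_{\mathbb Q}\to\mathbb Z_p$ be the $p$-adic logarithm of the cyclotomic character. On a Frobenius element at a prime of norm $q$ prime to $p$, it takes the value $\log_p q\neq0$.

Let $k'|k_0$ be a cyclic extension of number fields of degree $f\ge1$. Let $T_0$ be a set of finite primes of $k_0$ of positive upper natural density, all inert in $k'$ and prime to $p$. For a prime $w$ of $\bar{\mathbb Q}$ above $T_0$, let $D_w$ be its decomposition group in $G_{k'}$. The closed subgroup $\mathcal N$ generated by all $D_w$ is normal in $G_{k_0}$.

**Lemma 3.2** *Let $\rho:\mathcal N\to A_1\oplus A_2$ be a continuous homomorphism to an abelian profinite group. Suppose that $\kappa|_{\mathcal N}=\lambda\rho$ for a homomorphism $\lambda:A_1\oplus A_2\to\mathbb Z_p$, and that each $\rho(D_w)$ lies in $A_1$ or in $A_2$. Then $\rho(\mathcal N)$ lies in $A_1$ or in $A_2$.*

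**Proof:** Otherwise there are primes $w_1,w_2$ with $\rho(D_{w_j})\subseteq A_j$ for $j=1,2$.

Let $X\subseteq G_{k_0}$ be the closure of the set of all Frobenius elements at primes above $T_0$. By Čebotarev's theorem, the proportion of any finite quotient of $G_{k_0}$ covered by $X$ is at least the upper density of $T_0$. So $X$ has positive Haar measure. The $f$-th power of a Frobenius element at $w$ lies in $D_w$. By continuity,
$$x^f\in\mathcal N\quad\text{and}\quad\rho(x^f)\in A_1\cup A_2\qquad\text{for all }x\in X .$$

By Fubini's theorem there is an $x\in X$ such that $\{u\in\mathcal N: ux\in X\}$ has positive measure in $\mathcal N$. For $u\in\mathcal N$ we have
$$\rho((ux)^f)=\nu(u)+\rho(x^f),\qquad\text{where}\quad \nu(u)=\sum_{i=0}^{f-1}\rho(x^iux^{-i}).$$
Here $\nu=(\nu_1,\nu_2):\mathcal N\to A_1\oplus A_2$ is a continuous homomorphism. The set of $u$ for which the $j$-th component of $\rho((ux)^f)$ vanishes is empty or a coset of $\ker\nu_j$. Hence for some $j$ this kernel has positive measure, and $\nu_j$ has finite image.

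Let $\varphi\in D_{w_j}$ be a Frobenius element. Each $x^i\varphi x^{-i}$ lies in $D_{x^iw_j}$, so its image under $\rho$ lies in $A_1$ or in $A_2$. The value of $\lambda$ on this image is $\kappa(\varphi)\ne0$. Now $\nu_j(\varphi)$ is the sum of those images that lie in $A_j$. Their number $t$ is positive, since $i=0$ contributes. Thus
$$\lambda(\nu_j(\varphi))=t\,\kappa(\varphi)\neq0,$$
and $\nu_j(\varphi)$ has infinite order. This is a contradiction. □

**Theorem 3.3** *Suppose that the rational primes below $T$ have positive upper natural density. Let $L$ be a subextension of the maximal pro-$\mathfrak c$-extension $k(\mathfrak c)|k$ in which $T$ splits completely. Let*
$$\Pi=G(k(\mathfrak c)|L)=\Pi_1*\Pi_2$$
*be a free pro-$\mathfrak c$-product in which every decomposition group at a finite prime above $T$ is conjugate into a factor. Then $\Pi_1=1$ or $\Pi_2=1$.*

**Proof:** Let $k'$ be the Galois closure of $k|\mathbb Q$. For each rational prime $\ell\ne p$ that lies below $T$ and is unramified in $k'$, choose a prime of $T(k')$ above $\ell$. Some $\sigma\in G(k'|\mathbb Q)$ is the Frobenius element of the chosen prime for a set of $\ell$ of positive upper density. Let $k_0$ be the fixed field of $\sigma$, and let $T_0$ consist of the restrictions of these chosen primes to $k_0$. They have degree one and are inert in $k'$, so we are in the situation of (3.2).

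Let $\pi:G_k\to G(k(\mathfrak c)|k)$ be the projection. The restriction of $\kappa$ to $G_k$ factors through $\pi$. Put
$$R=\pi(\mathcal N),\qquad Q=\Pi\cap\pi(G_{k'}).$$
Then $Q$ is open in $\Pi$, and $R$ is a normal subgroup of $Q$. By hypothesis each $\pi(D_w)$ fixes a point of $V$. Let $W\subseteq V$ be the set of points fixed by at least one $\pi(D_w)$. It is stable under $Q$. Fix $a\in W$.

Let $O$ be an open subgroup with $R\subseteq O\subseteq Q$. In (4), put $A_1=O_a^{ab}$ and let $A_2$ be the sum of the other summands of $O^{ab}$. If $\pi(D_w)$ fixes $b$, then its image in $O^{ab}$ lies in $A_1$ when $b\in Oa$, and in $A_2$ otherwise. This image is non-zero because $\kappa(D_w)\ne0$. Hence (3.2) gives $W\subseteq Oa$. Intersecting over all $O$, we obtain
$$Qa\subseteq W\subseteq Ra .$$

It follows that $Q=R\,Q_a$, and that each $\pi(D_w)$ lies in a $Q$-conjugate of $Q_a$. So $Q$ is generated as a closed normal subgroup by $Q_a$. Since $Q_a$ is conjugate to a free factor of $Q$, this forces $Q=Q_a$.

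Thus one factor, say $\Pi_1$, contains an open normal subgroup $U$ of $\Pi$. Then $U_b=U$ for every $b\in\Pi/\Pi_1$. Moreover $U^{ab}\neq0$, because $\kappa$ does not vanish on $U$. The decomposition (4) of $U^{ab}$ now shows that $\Pi/\Pi_1$ has only one point. Hence $\Pi_2=1$. □

**Proof of theorem 4:** In both cases the decomposition groups at the finite primes above $T$ satisfy the hypothesis of (3.1). So they are conjugate into the factors of any free decomposition, and (3.3) applies. □

**Proof of the corollary:** For $\mathbb Q(\mu_p)|\mathbb Q$ we have $m\,n_p=p-1$, which is composite. So $T$ is strongly saturated by theorem 1. The completions of $k^T$ outside $T$ therefore have no proper $p$-extensions, and $k_{\bar T}$ is the maximal unramified $p$-extension of $k^T$. Its Galois group is free of infinite rank by theorem 3 with $S=\varnothing$. The last assertion is theorem 4 (ii). □
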